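# One Tile Set for Every Shape in Size-Dependent Self-Assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Schweller and Winslow showed that fixed tile sets can be programmed by a size-dependent temperature to assemble k×3 rectangles and k×k squares. We give a single tile set that can be programmed to assemble every finite shape at scale 2, and every rectangle with at least two cells at scale 1. Shapes use three temperature values and rectangles use two. We also prove that no tile set assembles every shape at scale 1, so scale 2 is optimal.

## 1. Introduction

### The model

We use the size-dependent two-handed model of [1]. Tiles are unit squares that cannot rotate. Their sides carry glues with nonnegative integer strengths, and abutting sides with equal glues form a bond. A *supertile* is a finite arrangement of tiles, up to translation.

A system is a finite tile set together with a nondecreasing function τ on the positive integers, with positive integer values. There are two operations.

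- Disjointly placed supertiles A and B *combine* if the bonds between them have total strength at least τ(min(|A|,|B|)).
- A supertile *breaks* into A and B if both have connected bond graphs and the bonds between them have total strength less than τ(min(|A|,|B|)).

A supertile is *producible* if it arises from single tiles by these operations. A supertile that can break may also combine. A producible supertile is *terminal* if it can neither break nor combine with a producible supertile.

A *shape* is a finite, nonempty, edge-connected subset of ℤ². In [1], a system self-assembles P if all its terminal supertiles have shape P. We say it *uniquely assembles* P if, in addition, it has exactly one terminal supertile. The shape Q⁽²⁾ is obtained from Q by replacing each cell with a 2×2 block.

### Previous results

Fekete, Schweller and Winslow [1] gave one tile set for the k×3 rectangles and one for the k×k squares, for k ≥ 7. Both use four temperature values. They asked whether arbitrary shapes can be assembled at a small bounded scale. They also asked for a PSPACE-hardness proof for deciding whether a system has a unique terminal supertile. I know of no later improvement in this model.

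Related results hold in other models.

- With a temperature that varies over time, Summers [2] builds every shape at scale 22 from one tile set. He also shows that scale 1 is impossible there.
- With repulsive glues, Luchsinger, Schweller and Wylie [3] reach scale 24, using a tile set that depends on the shape.
- Chalk, Luchsinger, Schweller and Wylie [4] build every shape at some scale with a constant number of tile types. They use a repulsive glue and shape-dependent glue strengths.
- At a high constant temperature, O(log* n) tile types suffice for the n×n square [5].
- Staged assembly [6] needs no scaling, but an experimenter performs a shape-specific sequence of mixing operations.

### New results

For 12 ≤ m ≤ N, define

$$
\tau_{m,N}(n)=\begin{cases}15&n<m,\\ 16&m\le n<N,\\ 18&n\ge N.\end{cases}
$$

**Theorem 1.** There is one finite tile set U, with glue strengths at most 18, such that:

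- **(a)** For every shape Q there are m and N for which (U, τ_{m,N}) uniquely assembles Q⁽²⁾.
- **(b)** For all a, b ≥ 1 with ab ≥ 2, there is N for which (U, τ_{N,N}) uniquely assembles the a×b rectangle.
- **(c)** Given N, it is undecidable whether (U, τ_{N,N}) has exactly one terminal supertile.

**Theorem 2.** For every finite tile set T there is a shape P such that no system (T, τ) having a terminal supertile self-assembles P.

Part (b) contains both construction theorems of [1]. Its two temperature values are optimal, because a fixed tile set has only finitely many different behaviours at constant temperatures. Part (a) answers the bounded-scale question, with the best possible scale by Theorem 2. Part (c) shows that the unique-terminal problem is undecidable even for a fixed tile set.

These results concern the power of the model and make no claim of efficiency. The set U is large, and N is exponential in the length of the description of the target. Our systems also produce waste, meaning supertiles that never become terminal. The definition in [1] explicitly permits waste, although the k×3 construction there avoids it.

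### Outline

The number N encodes the target. A "ruler" measures N, and a Turing machine simulation uses it to build large rigid tools.

For part (a), the tools place L-shaped trominoes in a common coordinate system. The trominoes are joined by bonds too weak to form without the tools. The fourth tile of each 2×2 block then attaches and makes the joint permanent. Other tools attach to every unwanted supertile and so keep it from being terminal.

Sections 2–5 define U. Section 6 produces the target, Section 7 classifies all producible supertiles, and Section 8 completes the proof of Theorem 1. Section 9 proves Theorem 2.

## 2. Conventions

The binary expansion of N consists of a 1, a *code*, another 1, and at least two zeros. Thus 4 divides N. We add zeros until N exceeds a sufficiently large absolute constant. The code specifies one of three things:

- a rectangle, in which case m = N;
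- a Turing machine, in which case m = N;
- a shape Q with |Q| ≥ 3, given as a bitmap, in which case m = 4|Q|.

If |Q| ≤ 2, then Q⁽²⁾ is a rectangle and is covered by (b).

Glues are different unless we say that they match. A supertile is *big* if it has at least N tiles. Every combination needs strength at least 15, and strength 18 always suffices. Two big supertiles need 18.

A set of tiles is *solid* if every partition of it into two nonempty sets cuts strength at least 18. No break splits a solid set. Two solid sets that intersect, or are joined with strength at least 18, have a solid union.

A *weld* is a glue of strength 18. A *piece* is a tree of tiles joined by welds. It has its own tile types and welds, so its tiles can weld together only as they do in the piece. A piece may contain a segment of arbitrary length, made of repeating tile types. It may also have a *tail*, an infinite ray of one repeating tile type.

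A *part* is a finite connected subset of a piece. It is *bare* if it is an entire supertile. When we call something *complete*, we disregard its tail.

A *two-input piece* has two *input* glues on perpendicular sides of one tile. Each has strength at most 14, and their sum is at least 18. They match glues called *outputs*, and the pair of inputs determines the piece.

For every two-input piece, U contains a *sink*. This is an L-tromino piece that fits around the input tile and presents the two matching outputs. It has a tail pointing away from the two-input piece. Sinks keep unused pieces from being terminal.

## 3. Slabs

All large tools are *slabs*. There are finitely many *kinds* of slab. Each kind has its own copy of the following tiles, possibly rotated or reflected. We describe the upright orientation.

### The ruler

The *base* is a piece in row 0, columns 1,…,w, with a tail pointing east. It spells an arbitrary word of the form

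$$\triangleright\ \varphi\ 0\cdots0\ \psi\ u .$$

Here ψ is in column ℓ ≥ 4, and u is a word over a fixed alphabet whose last letter is flagged. The first tile has a north glue of strength 14. Every other tile shows its letter as a north output of strength 8.

The *probe* is a piece that follows the path

$$(0,1),(0,2),(1,2),(2,2),(2,1),(3,1),\ldots,(\ell,1),$$

again for arbitrary ℓ ≥ 4. The path has ℓ+3 tiles. The south glues at (2,1) and (ℓ,1) match φ and ψ. A tail points south from (3,1).

The *key* is a single tile that belongs at (1,1). It bonds to the base with strength 14, and to the probe tile at (0,1) with strength 1. Its east and north sides are outputs that begin the computation described below.

The next lemma concerns supertiles made of base parts, probe parts and keys. Section 7 checks that nothing else interferes. As in [1], a combination certifies an upper bound on a length and a break certifies a lower bound.

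**Lemma 3.** A base part carrying a probe has ℓ ≤ N. A base part carrying the key but no probe has N−3 ≤ ℓ ≤ N. Every base with ℓ = N is producible with the key and without a probe.

*Proof.* A probe part can attach only if both φ and ψ bond. Both sides then have at least ℓ−1 tiles. The strength is at most 8+8+1 = 17, so ℓ−1 < N.

The base occupies the cell where the probe's tail would start. Hence an attached probe has at most ℓ+3 tiles. The key needs 14+1 to attach, so it attaches only while a probe is present. The probe can leave only along a cut of strength at least 16, which requires ℓ+3 ≥ N.

For ℓ = N, first combine the two parts occupying columns 2,…,ℓ, with strength 16. Complete both pieces and add the key. Both sides are now big, so the probe can break off along a cut of strength 17. ∎

### The computation

We use the standard zig-zag technique [7, 8]. Rows 1, 2, … grow alternately eastward and westward, starting at the key. Each new tile has a horizontal input of strength 10 from its predecessor and a south input of strength 8.

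The last tile of a row and the first tile of the next row form one two-input *turn piece*. Its inputs are on the lower tile and its outputs are on the upper tile. The final row has no north outputs and ends without a turn. The glues φ and ψ are not used as outputs above row 0.

A slab has *started* once the computation tile at (2,1) is attached. This requires the key to be present and the probe to be absent. By Lemma 3, every started slab satisfies

$$N=4\lceil \ell/4\rceil .$$

The computation can therefore read N and its code from the base.

Every started slab is solid. Indeed, the base, the key and the tile at (2,1) are joined pairwise with strengths 14, 10 and 8, and every later addition has strength at least 18.

The word u specifies a height h in binary. It also assigns *marks*, which are glues from a fixed finite list, to some columns beyond column ℓ. For each kind we will specify a set of *admissible* base words. Admissibility will be decidable in time polynomial in w and space O(w), and it will imply h ≥ 2^{w/2}. The tiles can then be chosen so that:

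> An admissible base grows exactly h rows, and row h shows the specified marks on its north side. An inadmissible base never shows a mark.

To see this, note that each row performs one pass of a finite-state transducer over the row below. The first seven rows just copy the word. After that, each pair of rows simulates one step of the deciding Turing machine and updates a binary countdown that identifies row h. Row h shows marks only if the machine has accepted. Since w ≥ N−3 is large, on an admissible word it accepts long before row h.

A slab is *marked* if it shows at least one mark. Marked slabs are big.

A *gauge of span d* is a slab with h = 2^{⌈w/2⌉}+1 and exactly two marks, in columns w−d and w. Each mark has strength less than 15. Since h is odd, the second mark is on the very last tile. Thus a gauge showing both marks is complete and exposes no computation glue.

## 4. The product tiles

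### Rectangles

There are three families with disjoint glues: flat (a ≥ 2, b = 1), upright (a = 1, b ≥ 2), and fat (a, b ≥ 2).

A *frame* is a piece with a corner at (1,1), a horizontal arm ending at (a,1), and a vertical arm ending at (1,b). The arm lengths are arbitrary. Flat and upright frames have only one arm.

A fat frame is filled by four types of two-input tile, called *fillers*, with west input of strength 10 and south input of strength 8. The inputs record whether the tile is in the last row and whether it is in the last column. The end tiles of the arms start these two signals. Fillers pass the signals on and have no glues on the outside of the rectangle.

The corner and the end of the horizontal arm carry two different south glues of strength 9, called *tags*. The corner and the end of the vertical arm carry two west tags.

For each family and each of its arms, there is a kind of gauge whose marks match that arm's tags. The horizontal gauge is upright. The vertical gauge is its reflection in the line x = y. Every span is admissible, with these exceptions.

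- If the code is an a×b rectangle, then within its family we forbid horizontal span a−1 and vertical span b−1.
- If the code is a Turing machine Z, then within the flat family we forbid span 1. We also forbid span k+2 if Z halts on empty input after exactly k steps.

The last test simulates fewer than w steps, so it meets our time and space bounds.

### The blueprint

Suppose the code is a shape Q. Place Q⁽²⁾ in [1, 2 log₂N]². Choose a rooted spanning tree of its 2×2 blocks by a fixed algorithm. We define an assembly Π of shape Q⁽²⁾, called the *blueprint*.

Each block has an *elbow* cell. In the root it is the southwest cell. In any other block, two cells are in line with the parent's elbow, and the elbow is the one farther from the parent.

The cell diagonally opposite the elbow is the *notch*. In a non-root block, the notch touches the parent. The three cells other than the notch form a piece called the *unit*.

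Each side of a block consists of two tile edges. The edge in the elbow's row or column is the *port*, and it belongs to the unit. The other edge is the *flank*. Each side has a *role*: parent, child or free. Across a tree edge, port meets port and flank meets flank. The *type* of a block consists of its elbow position and its four roles.

The label of a port or flank determines its side, its position on that side, and its role. The glues are as follows.

| Edge | Strength | Matches among product tiles |
|---|---|---|
| parent port | 4 | opposite child port in the same position |
| parent flank (an input) | 14 | opposite child flank in the same position (an output) |
| free port | 4 | nothing |
| free flank | 11 | nothing |

In a non-root block, the notch holds a two-input tile called the *rivet*. One input is its parent flank. The other has strength 14, is private to the block type, and comes from the unit tile that carries the parent port.

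In the root, the notch tile is welded to one of its two neighbours. We regard it as an optional fourth tile of the root unit.

In every block, the remaining edge of the unit that faces the notch carries a glue of strength 1, called the *handle*. The notch tile does not match it.

The set U contains these tiles for all of the finitely many block types, so it does not depend on Q.

Finally, consider any north or south side whose role is free or child. For each such side there is a kind of gauge called a *sweeper*. It has span 1 and width 10N, and its marks match the port and flank of that side. Sweepers are upright or upside down, so their tails point east. They are admissible for every code. A sweeper bonds to a free side with strength 15 and to a child side with strength 18.

## 5. Hands, rail and couplers

Let M = 2^{60N}. Each object in this section has a *home* position in the coordinates of Π. A unit is at home when it occupies a position that it has in Π.

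### Hands

A *right hand* is an upright slab of width 100N. Its *corner* is its first base tile.

An admissible word corresponds to a home position (x,y) of the corner, with |x|, |y| ≤ N. It specifies the height M−y, so that at home the last row is row M. It also specifies 18 marks of strength 1, which at home lie in columns 3jN for j = 1,…,18. These marks have distinct labels, shared by all kinds of right hand.

A *left hand* is the mirror image. Its marks have 18 new labels and lie in columns −3jN.

Hands carry further glues called *grips*. We describe three sorts of right hand, each comprising finitely many kinds. Their mirror images are included too.

A **gripper** has one grip, on the west or south side of its corner. It matches a given port. All home positions are admissible.

A **finger** has its base extended westward by three welded tiles. The tip has one grip, matching a given handle. All home positions are admissible.

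A **loader** is designed for one block type whose notch is in the west column. In the slab's own coordinates, its *pocket* is {−1,0}×{4,5}.

Suppose the elbow is to lie at (0,4). We replace the turn piece between rows 2 and 3 by the path

$$(1,2),(0,2),(-1,2),(-2,2),(-3,2),(-3,3),(-3,4),(-2,4),(-2,3),(-1,3),(0,3),(1,3).$$

We replace the turn piece between rows 6 and 7 by

$$(1,6),(0,6),(0,7),(1,7).$$

If the elbow is to lie at (0,5), we reflect these two paths by y ↦ 9−y.

Let e be the elbow's row. The tiles at (0,3), (0,6), (1,e) and (−2,e) carry grips that face the pocket and match the four ports of the given type. These grips lie on three different turn pieces, with at most two on each.

The input labels of those three pieces occur nowhere else in the slab. This is possible because the first seven rows can record their row numbers, and columns 1 and 2 are recognisable by their letters.

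A home position of a loader is admissible exactly when the code is a shape and the pocket coincides with a block of Π of the loader's type.

The port labels and the coordinates above give the following property.

> **(P)** If a loader's grip bonds to a port, then that port's block is the pocket. In a marked loader, each of the four blocks adjacent to the pocket contains at least two loader tiles, so no unit fits there.

### Rail and couplers

The *rail* is an upside-down slab of width 200N and height 2^{100N}. At home it occupies columns −100N+1,…,100N, and its last row is row M+2. It has distinct south-facing marks of strength 4 in columns ±3jN+i, for 1 ≤ j ≤ 18 and 0 ≤ i ≤ 3. It is admissible for every code.

For each sign and each j there is a *coupler*. This is a horizontal piece of four tiles with a tail pointing east. Its home is in row M+1, in columns ±3jN+i. It matches the four rail marks above it, with total strength 16. It also matches the one hand mark below it, with strength 1.

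## 6. The blueprint is producible

By Lemma 3, every admissible slab with ℓ = N is producible. In this section all slabs are complete and have no tail tiles, and everything is at home.

Let C be a connected set of units of Π. A hand H *holds* C if H is bonded to C and H∪C is producible.

**Lemma 4 (handover).** Let H and H′ be hands, one left and one right. Suppose H holds C, and either H′ holds C′ or C′ is empty. Suppose also that H∪C and H′∪C′ are disjoint, that C∪C′ is connected, and that H′ is bonded to it. Then H′ holds C∪C′.

*Proof.* Attach all 36 couplers to a rail. Then attach H∪C and H′∪C′. Each bonds to 18 couplers, so each attaches with strength at least 18.

Any coupler can now be removed. Grow its tail until the coupler has N tiles; there is room, because couplers are at least 3N columns apart. Then break it off along a cut of strength 17.

Remove all 18 couplers of H. The supertile stays connected through C∪C′. Now H is attached only by its grips, with strength at most 16, and we break it off.

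Remove one coupler of H′. Then break off the rail together with the other 17 couplers, along a cut of strength 17. In every one of these breaks, both sides are connected and big. ∎

Given C, consider its highest row of blocks and define three grippers:

- H_W(C) is a left hand gripping the west port of the leftmost block in that row.
- H_N(C) is a left hand gripping the north port of the rightmost block in that row.
- H_E(C) is a right hand gripping the east port of the rightmost block in that row.

A gripper lies in the quadrant above and to the left, or above and to the right, of its corner. So all three are disjoint from C, and the first two are disjoint from the third. By Lemma 4, if one of them holds C, then each does. In that case we call C *ready*.

**Every single unit is ready.** By symmetry, assume its notch is in the west column. The unit attaches to its loader with strength 16.

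In the loader's coordinates, let r be the row of the notch. Take the left finger with corner (−4,r) that matches the unit's handle. Its extension occupies (−3,r), (−2,r) and the notch (−1,r), so it is disjoint from the loader. Lemma 4 passes the unit to this finger, and from there to H_E.

**The set of all units is ready.** Order the blocks by rows from the bottom, and from left to right within a row. We show by induction that every component of the spanning tree restricted to an initial segment is ready.

Let v be the next block. Its unit is held by H = H_E({v}), which is disjoint from all earlier blocks.

Suppose a tree edge joins v to the block below it. Let B be that block's component among the earlier blocks. The leftmost block in B's highest row is not to the right of v. Hence H_W(B) is disjoint from v and from H. By Lemma 4, H holds B∪{v}.

Next suppose a tree edge joins v to its left neighbour. Let A be that neighbour's component among the earlier blocks. If B was defined, then A ≠ B, since a tree has no cycles. The hand H_N(A) lies above the current block row and to the left of v. So it is disjoint from H and from everything H holds, and Lemma 4 adds A. This completes the induction.

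Finally, break the set of all units off its gripper, along a cut of strength 4. Fill the notches in order of distance from the root. Each notch tile attaches with strength at least 18. The result is Π.

## 7. All producible supertiles

A *cluster* is a connected supertile whose product tiles form either

- a part of one unit, of any type, or
- the units of a subtree of Π, positioned as in Π, with some of their rivets, each rivet having both inputs bonded.

A cluster may also contain complete sweepers, each bonded by both marks to one side of one block. A cluster exposes at most one parent port.

A *machine* is a connected supertile consisting of at least one marked hand or rail, possibly with complete couplers and clusters of units of Π. In some translate, all its hands, rails, couplers and units must be at home.

Two rails at home overlap, as do two right hands or two left hands. So a machine has at most one of each. Every maximal cluster in a machine is bonded to a hand. By (P), each hand is bonded to at most one such cluster.

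**Lemma 5.** In a cluster, every rivet lies in a solid set that contains its own unit and its parent's unit.

*Proof.* We induct on depth, keeping the solid set inside the rivet's block and its ancestors. The parent's unit and the tile supplying the flank lie in a solid set B. This is either that unit itself or the set given by induction. The set B, the child's unit and the rivet are joined pairwise with strengths 4, 14 and 14. Their union is therefore solid. ∎

**Proposition 6.** Every producible supertile belongs to one of these classes.

- **(A)** A bare key; a bare part of a probe, coupler, sink or two-input piece; or a sink with a part of its two-input piece attached by both inputs.
- **(B)** A single slab, other than a marked hand or rail, at some stage described in Section 3. A loader that has all four grips may hold a unit of its type.
- **(C)** A part of a frame, with some fillers attached by both inputs, and at most one complete gauge attached to each arm by both tags.
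- **(D)** A cluster.
- **(E)** A machine.

*Proof.* Single tiles are in the list. We show that the list is closed under both operations.

**Breaks.** Supertiles in (A) and (C) are solid. Unstarted slabs are covered by Lemma 3. A started slab is solid, so in (B) it could only lose a unit from its pocket.

In (D) and (E), Lemma 5 shows that no rivet is separated from the tiles supplying its inputs. It also shows that the two tiles bonded to a sweeper stay together. Positions do not change in a break. Hence a side containing a hand or rail is a machine, and any other side is a coupler, a sweeper or a cluster.

**Combinations.** We distinguish cases by the new bonds. Each case assumes that the earlier ones do not apply.

*Case 1: a weld forms.* The weld joins two parts of one piece. If both belong to one unit and carry nothing but sweepers, the result is a cluster.

Otherwise, at least one of the parts is bare. This is because, in the listed supertiles, a part that is not bare contains a distinguished portion of its piece:

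- the tile carrying φ, for a base or probe;
- the input tile, for a two-input piece;
- the corner, for a frame;
- everything but the tail, for a sink or coupler;
- the whole tromino, for a unit bonded to anything other than sweepers.

Welding on the bare part leaves the other supertile in its class.

*Case 2: an input of a two-input piece bonds.* Such inputs are exposed only on bare parts. Call this bare part X. We claim that both its inputs bond. One input has strength at most 14, so we must check that the other glues of X cannot make up the difference.

- Two bare two-input parts cannot feed each other's inputs. Single tiles share only one edge. In an upright slab, outputs never point down, and the outputs of a turn piece are above its inputs.
- Any other flank of a rivet could only bond to a sweeper's mark. No listed supertile exposes both such a mark and an output for a rivet.
- A hand mark or rail mark gives a total of at most 10+4 = 14.
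- A gauge mark cannot help. Gauges attached to product tiles are complete, so a supertile exposing a computation output of a gauge has nothing that matches that gauge's marks.
- If X carries loader grips, its input labels are private. Bonding an input puts X in its proper place. Its grips then face a pocket with no unit in it, since a unit enters only after all four grips are present.

So X attaches by both inputs. It enters its sink, or the next position of a slab, or its proper position in a rectangle or in Π. If this gives a hand or rail its first mark, the supertile becomes a machine. A unit already in the pocket is then at home, by the admissibility rule for loaders.

*Case 3: a probe or key bonds.* A bare probe part bonds to a sink with strength at most 8. An unstarted slab that already carries a probe has only glues of strength 1 and at most one grip available, which total less than 15. What remains is a bare probe part or key attaching to a base part, as in Lemma 3.

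*Case 4: a gauge mark bonds.* The supertile exposing the mark is in (A) or (B). Its only other usable glue is the second mark, so both marks bond and the gauge is complete.

For a rectangle gauge, the two tags belong to one complete arm. For a sweeper, the flank label determines a side of a block, and the other mark faces the port of that side. The result is in (C), (D) or (E).

*Case 5: a coupler bonds.* A supertile in (A) exposes at most one mark, which is too weak. So we have either two machines, or a machine and a bare coupler part. In the latter case all four coupler tiles are present, since 3·4+1 < 15.

Each coupler glue occurs at just one home position. A single such bond therefore makes the two home coordinate systems agree, and the result is a machine.

*Case 6: only ports, handles and grips bond.* Each new bond has strength at most 4. There are four subcases.

*(i) One side is in (A) or (B).* It exposes at most three of these glues, unless it is an empty loader with all four grips. Such a loader is big and offers only strength 16. Its partner must therefore not be big, and must match all four grips. Hence the partner is a cluster.

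By (P), the four ports belong to one unit. All four were exposed, so that unit is the entire cluster. Its port labels determine its type. The result is in (B).

*(ii) Two clusters.* Every new bond uses a parent port. The total is at most 8, so they do not combine.

*(iii) A cluster F and a machine.* First suppose a loader's grip is used. By (P), F contains only one unit, or part of one, and it lies in the pocket. No unit of the machine is adjacent to it.

If at most two of the loader's grips bond, the other hand adds at most one bond, for a total of at most 12. If at least three bond, the elbow is in the correct position, so every port of F faces a loader grip. The handle adds at most 1, so reaching 15 requires all four grips. Then F is a unit of the correct type at home, and the result is a machine.

Now suppose no loader's grip is used. Assign to each hand at most one *active* glue. If the hand is bonded to a cluster, this is the cluster's exposed parent port, if there is one. Otherwise it is the hand's own grip, if the hand is a gripper or finger.

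Every new bond uses an active glue or the parent port of F. There are at most two hands, so the total is at most 12 and no combination occurs.

*(iv) Two machines.* Each must contain a hand. The contact lies within N+7 of the origin, in each coordinate, in both home coordinate systems. So those systems differ by at most 3N in each coordinate. Two right hands, or two left hands, would then overlap. Hence each machine has exactly one hand.

If one of these hands is an empty loader, its machine has no cluster, and the total is at most 16. Otherwise every new bond uses one of at most two active glues, and the total is at most 8. Both machines are big, so they do not combine. ∎

## 8. Proof of Theorem 1

We determine the terminal supertiles in each class of Proposition 6.

**Classes (A) and (B).** A bare key attaches to a base carrying a complete probe with ℓ = 4. A complete bare two-input piece attaches to its sink. Every other supertile in these classes can be extended by a weld, either within an unfinished piece or along a tail. None is terminal.

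**Class (E).** If a machine has a hand, that hand's tail can grow. Its next cell is at distance at least 99N from the y-axis and at most N from the x-axis, and nothing in a machine occupies that cell. In particular, sweepers have width only 10N, and their tails are far from the x-axis. If there is no hand, the rail's tail can grow. No machine is terminal.

**Class (C).** If a gauge is attached, its tail can grow. The tail of a horizontal gauge lies in the region x > 0, y ≤ 0, which contains neither the rectangle nor the vertical gauge. The vertical case is symmetric.

An unfinished rectangle without gauges accepts a frame tile or a filler. A finished rectangle is solid and exposes only its tags. It is terminal exactly when no arm has an admissible span, because a matching gauge attaches with strength 18.

**Class (D).** Suppose a cluster contains sweepers. Choose one whose base row, including its tail, reaches farthest east. That row is far from all product tiles, so the tail can grow.

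Now let F be a terminal cluster. It has no sweepers and cannot be extended by a weld. If F contained a unit and its parent but not the unit's rivet, their port bond would be a bridge of strength 4, and F could break. So every block of F is full, except possibly the one nearest the root.

We claim that F has a full north or south side of a block that is not a parent side and has an empty half-plane beyond it.

- If F has one block, take the horizontal side containing the elbow.
- Otherwise, some block other than the one nearest the root lies in the highest or lowest block row. Take its north or south side, respectively. Its parent is in F, so this is not its parent side.

A sweeper fits against this side with strength at least 15. Since F is terminal, |F| ≥ m. A single block has at most four tiles, so the code is a shape and F = Π.

Conversely, Π is producible by Section 6 and solid by Lemma 5. It exposes only free ports and free flanks. By the case analysis of Proposition 6, only a sweeper could attach to it. A sweeper offers strength 15, whereas τ(|Π|) = τ(m) = 16. Hence Π is terminal.

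**Conclusion.** If the code is a shape Q, all spans are admissible, and Π is the only terminal supertile. This proves (a).

If the code is a rectangle, that rectangle is the only terminal supertile. This proves (b).

If the code is a Turing machine Z, the 2×1 rectangle is terminal. There is a second terminal supertile exactly when Z halts on empty input. Since N is computable from Z, this proves (c). ∎

## 9. Proof of Theorem 2

Fix T, and let g be its largest glue strength. For each n×n binary matrix b, define a shape S_b inside [0,3n]×[0,4n+3]. It consists of:

- the bottom row and the columns x = 3i, for 0 ≤ i ≤ n;
- the cells (3i+1, 4j+2) and (3i+2, 4j+3), for 0 ≤ i < n and 0 ≤ j ≤ n;
- the cells (3i+1, 4j) with b_{ij} = 1, for 0 ≤ i < n and 1 ≤ j ≤ n.

The first item is a comb, and every other cell is a leaf attached to it. So the adjacency graph of S_b is a tree.

The diagonal pairs in the second item seal the gaps between the teeth of the comb. Consequently, every bounded edge-connected component of the complement has at most six cells. The unbounded component E does not depend on b, and it is adjacent to O(n) cells of S_b.

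Suppose (T,τ) self-assembles S_b and has a terminal supertile α. Record the following *signature*:

1. the tiles of α adjacent to E;
2. the size |α|;
3. the values min(τ(k), 24g+1) for k ≤ (3n+1)(4n+4);
4. the set of producible supertiles with at most six tiles.

The first item has 2^{O(n)} possibilities. The second and third have polynomially many, because τ is nondecreasing. The fourth has a bounded number. So there are 2^{O(n)} signatures.

Suppose (T,τ) and (T,τ′) self-assemble S_b and S_{b′}, with b ≠ b′, and have terminal supertiles α and α′ with equal signatures. We show that α′ is terminal in (T,τ).

*It is producible.* The bond graph of α′ is connected, so it is the whole adjacency tree. Since α′ cannot break under τ′, every bond has strength at least τ′(1). By item 3, τ′(1) = τ(1). Thus α′ can be grown one tile at a time under τ.

*It cannot break.* A break of a tree cuts one bond, of strength at most g. By item 3, the same break would be allowed under τ′.

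*It cannot combine.* Suppose a supertile β, producible under τ, attaches to α′. Being connected, β lies in one component of the complement of α′.

If that component is E, then β also attaches to α under τ, by items 1 and 2. Otherwise |β| ≤ 6, so β is producible under τ′ by item 4. Its bonds to α′ total at most 24g, so it attaches to α′ under τ′ by item 3. Both alternatives contradict terminality.

So (T,τ) has a terminal supertile of shape S_{b′}. This shape is not a translate of S_b, since the two are different and have the same bounding box. That is a contradiction.

Hence T can self-assemble only 2^{O(n)} of the 2^{n²} shapes S_b, even if τ is chosen separately for each. For large n, some shape is missed. ∎
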